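\documentclass{llncs}
\usepackage{amsmath,amssymb}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\subcase}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Extending Partial Bar Visibility Representations of Digraphs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A bar visibility representation of a digraph draws the vertices as disjoint horizontal bars, so that $(u,v)$ is an edge exactly when the bar of $u$ sees the bar of $v$ above it through a vertical strip of positive width.
In the extension problem, $k$ of the $n$ bars are prescribed.
Chaplick, Gu\'spiel, Gutowski, Krawczyk, and Liotta solved this problem in $O(n\log^2 n)$ time for rectangular representations of planar $st$-graphs, and asked whether it can be solved in polynomial time in general.
We show that it can, for all digraphs and with no restriction on the shape of the representation.
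In the rectangular case we reduce the running time to $O(n+k\log k)$, and we prove that this is optimal.
\end{abstract}

\section{Introduction}

Visibility representations are among the oldest ways of drawing planar graphs.
They come from VLSI layout, and their basic theory is due to Wismath~\cite{W} and to Tamassia and Tollis~\cite{TT}.
See~\cite{DETT} for their use in other drawing algorithms.

A \emph{bar} is an open horizontal segment of positive length.
In a family of disjoint bars, two bars \emph{see} each other if an open axis-parallel rectangle of positive width is spanned between them and meets no bar.
A \emph{bar visibility representation} of a digraph $G$ assigns disjoint bars $\psi(v)$ to the vertices so that $(u,v)$ is an edge if and only if $\psi(u)$ lies below $\psi(v)$ and sees it.
For undirected graphs the condition on heights is dropped.
In both cases the representable graphs are recognizable in linear time~\cite{TT,CGGKL}.

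Prescribing a part of a drawing may or may not make a drawing problem harder.
Partial planar drawings can be extended in linear time~\cite{ADF}, but with straight-line edges the problem is NP-hard~\cite{P}.
Extending upward planar drawings is NP-complete, although it takes $O(n\log n)$ time for $st$-graphs~\cite{DDF}; see~\cite{CGK} for a recent parameterized algorithm.
Rectangular duals with given contact orientations can be extended in linear time~\cite{CKKRW}.
For bar visibility the question was raised by Chaplick, Gu\'spiel, Gutowski, Krawczyk, and Liotta~\cite{CGGKL}.
They proved NP-completeness for undirected graphs and left the directed version open.

\smallskip
\noindent\underline{Bar Visibility Representation Extension for Digraphs}:\smallskip\\
\textbf{Input:} A digraph $G$ and bars $\psi'(v)$ for the vertices of a set $V'\subseteq V(G)$.\\
\textbf{Question:} Is $\psi'$ the restriction of a bar visibility representation of $G$?

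\smallskip
\noindent Our main result answers their question.

\begin{theorem}\label{th:main}
The Bar Visibility Representation Extension Problem for Digraphs can be solved in polynomial time.
An extension, if there is one, can be constructed in polynomial time.
\end{theorem}

The algorithm of~\cite{CGGKL} covers the following variant.
A \emph{planar $st$-graph} is an acyclic digraph with a unique source $s$ and a unique sink $t$ that has a planar embedding with $s$ and $t$ on the outer face.
Its representation is \emph{rectangular} if the bars of $s$ and $t$ have the same projection on the $x$-axis, and this projection contains those of all other bars.

\smallskip
\noindent\underline{Rectangular Bar Visibility Representation Extension for $st$-graphs}:\smallskip\\
\textbf{Input:} A planar $st$-graph $G$ and bars $\psi'(v)$ for the vertices of a set $V'\subseteq V(G)$.\\
\textbf{Question:} Is $\psi'$ the restriction of a rectangular representation of $G$?

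\smallskip
\noindent The vertices in $V'$ are called \emph{fixed}, and we write $n=|V(G)|$ and $k=|V'|$.
The bound proved in~\cite{CGGKL}, which to our knowledge has not been improved, is $O(n\log^2n)$.
We determine the complexity of this variant.

\begin{theorem}\label{th:rect}
The Rectangular Bar Visibility Representation Extension Problem for $st$-graphs can be solved, and an extension constructed, in $O(n+k\log k)$ time.
If the fixed bars are sorted by their left ends, then $O(n)$ time suffices.
\end{theorem}

\begin{theorem}\label{th:lower}
For all $n\geq k\geq 3$ there is an $n$-vertex planar $st$-graph with $k$ fixed vertices such that every algebraic computation tree that decides either of the two problems from the coordinates of the fixed bars has depth $\Omega(k\log k)$.
\end{theorem}

Theorem~\ref{th:rect} refers to a RAM with unit-cost arithmetic and comparisons on coordinates.
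Reading the input takes $\Omega(n)$ time, so its bound is optimal.

We take several ideas from~\cite{CGGKL}: the separate treatment of heights, the bottom-up traversal of the $SPQR$-tree, the four types of rectangular representations, and the 2-CNF formula for rigid nodes.
These rely on the fact that in a rectangular representation every face collapses to a vertical line, so that a subgraph interacts with the rest of the graph through two bits.
In general, bars may overhang.
Even for a path $a\to b\to c$, the projections of the bars of $a$ and $c$ may be disjoint.
Some faces then become staircases, and a subgraph interacts with the rest through six numbers, for which we have no 2-CNF description.
We show that all such interactions lie on the outer face of a planar system of constraints, and that systems of this kind are tractable.
For Theorem~\ref{th:rect} we show that the quadratically many clauses of~\cite{CGGKL} lie along paths in four trees, so that they never have to be written down.

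Section~\ref{sec:prelim} collects definitions and tools.
Section~\ref{sec:general} proves Theorem~\ref{th:main}, and Section~\ref{sec:rect} proves Theorems~\ref{th:rect} and~\ref{th:lower}.
Section~\ref{sec:concl} lists open problems.
Proofs omitted from the main text are in the appendix.

\section{Preliminaries}\label{sec:prelim}

A digraph with a directed cycle has no representation, so all our digraphs are acyclic.
We write $u<v$ if $u\neq v$ and there is a directed path from $u$ to $v$.
Intervals are open, and $l(Y)$, $r(Y)$ are the ends of an interval $Y$.
A real number is \emph{generic} if it is not an end of any interval under consideration.

Let $I$ assign a bounded non-empty interval to each vertex of a digraph, and let $P_x=\{v : x\in I(v)\}$.
We call $I$ a \emph{model} if
\begin{enumerate}
\item for every generic $x$, the set $P_x$ is empty or is the vertex set of a directed path, which we also denote by $P_x$;
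\item every edge lies on $P_x$ for some generic $x$.
\end{enumerate}
In a model, the intervals of adjacent vertices meet, and those of incomparable vertices are disjoint.
We abbreviate $l(I(v))$ and $r(I(v))$ to $l(v)$ and $r(v)$.
A \emph{valuation} is a real function on the vertices that strictly increases along every edge.

\begin{lemma}\label{lem:model}
An assignment of bars is a bar visibility representation if and only if the heights of the bars form a valuation and their projections form a model.
\end{lemma}

\begin{lemma}[Bounds Lemma]\label{lem:bounds}
Suppose that the vertices of an acyclic digraph carry numerical lower and upper bounds, each weak or strict.
A valuation respecting the bounds exists if and only if the bounds at each single vertex are consistent and, whenever $f<g$, every lower bound at $f$ is smaller than every upper bound at $g$.
In linear time one can find such a valuation or decide that there is none.
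\end{lemma}

Thus the heights can be chosen first, in linear time.
It remains to find a model in which the fixed vertices have their prescribed intervals.

We use standard facts about planar $st$-graphs~\cite{TT,DETT}.
The source and the sink are the \emph{poles}, and the other vertices are \emph{inner}.
An \emph{$st$-embedding} has both poles on the outer face.
An inner face is bounded by a \emph{left path} and a \emph{right path}, both directed from its \emph{origin} to its \emph{destination}, and inner vertices of different paths are incomparable.
The outer face is split into a left part $s^*$, which has only a right path, and a right part $t^*$, which has only a left path.
The origin and destination of $s^*$ and $t^*$ are the poles.
The edges entering a vertex are consecutive around it, and so are those leaving it.
Every edge and every inner vertex thus has a \emph{left face} and a \emph{right face}.
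The \emph{dual} has, for each edge, an edge from its left face to its right face.
It is a plane $s^*t^*$-graph, possibly with parallel edges.
Every planar $st$-graph has a rectangular representation~\cite{TT}.

The \emph{$SPQR$-tree} of a planar $st$-graph has linear size and is computable in linear time~\cite{DT}.
As in~\cite{CGGKL}, we use it without reference edges.
A node $\mu$ has a \emph{pertinent graph} $G_\mu$, which is a planar $st$-graph with poles $s_\mu$ and $t_\mu$.
For the root this is the whole graph, and for a leaf, or \emph{$Q$-node}, it is one edge.
Any other node has a \emph{skeleton} $K$ whose edges $e$ correspond to its children $\mu_e$.
The graph $G_\mu$ is obtained from $K$ by substituting $G_e=G_{\mu_e}$ for each $e$.
There are three kinds of such nodes.
\begin{itemize}
\item \emph{$S$-node.} $K$ is a directed path with at least two edges.
\item \emph{$P$-node.} $K$ consists of at least two parallel edges. At most one child is a $Q$-node. For every other child, the inner vertices of $G_e$ induce a connected graph.
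\item \emph{$R$-node.} $K$ is simple, its poles are not adjacent, and joining them makes $K$ 3-connected. It has two $st$-embeddings.
\end{itemize}

Let $G^+$ be obtained from $G$ by adding a vertex $\bot$ with an edge to every source, and a vertex $\top$ with an edge from every sink.
If $G$ has a representation, then $G^+$ is a planar $st$-graph~\cite[Lemma~1]{CGGKL}, so we assume this.
We call $\bot$ and $\top$ \emph{virtual} and all other vertices \emph{ordinary}.
A model of a graph with virtual vertices means a model of its ordinary part, extended by $I(\bot)=I(\top)=\emptyset$.

\section{Bar visibility representations of digraphs}\label{sec:general}

Here $\mu$ is a node of the $SPQR$-tree of $G^+$.
The lemmas of Section~\ref{sec:structure} also hold for the $SPQR$-tree of a planar $st$-graph with no virtual vertices.

\subsection{Structural properties}\label{sec:structure}

A \emph{frame} for $\mu$ is a triple $(D,U,X)$ of bounded intervals with $X\neq\emptyset$ and $D,U\subseteq X$, where $D$ is empty exactly when $s_\mu$ is virtual and $U$ is empty exactly when $t_\mu$ is virtual.
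It is \emph{feasible} if $G_\mu$ has a model $I$ such that $I(s_\mu)=D$, $I(t_\mu)=U$, all intervals lie in $X$, and every fixed inner vertex of $G_\mu$ has its prescribed interval.
The desired model of $G$ exists if and only if the root has a feasible frame.

We call $\mu$ \emph{free} if $G_\mu$ has no fixed inner vertex, and \emph{anchored} otherwise.
The \emph{core} of an anchored node is the smallest interval $(l_\mu,r_\mu)$ that contains the prescribed intervals of its inner vertices.
An interval $Y$ containing the core is \emph{left-fixed} if $l(Y)=l_\mu$ and \emph{left-loose} otherwise, and likewise on the right.
This gives the four \emph{types} of~\cite{CGGKL}.

\begin{lemma}[Stretching Lemma]\label{lem:stretch}
\begin{enumerate}
\item An increasing bijection of $\mathbb R$ that fixes the ends of the prescribed intervals of the inner vertices of $G_\mu$ maps feasible frames to feasible frames.
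\item If $\mu$ is free, then every frame with $D,U\in\{\emptyset,X\}$ is feasible.
\item If $\mu$ is anchored and has ordinary poles, then $(Y,Y,Y)$ is feasible only if $Y$ contains the core, and its feasibility then depends only on the type of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
An increasing bijection maps models to models, which gives the first and the third statement.
For the second, take a rectangular representation of $G_\mu$ and delete the virtual poles.\qed
\end{proof}

The next two lemmas express the feasible frames of a node through those of its children.
For an $S$- or $R$-node with skeleton $K$, let $K'$ be obtained by subdividing every edge $e$ of $K$ with a vertex $m_e$.

\begin{lemma}[Composition Lemma]\label{lem:comp}
A frame $(D,U,X)$ is feasible for an $S$- or $R$-node $\mu$ if and only if $K'$ has a model $J$ such that:
\begin{enumerate}
\item $J(s_\mu)=D$, $J(t_\mu)=U$, all intervals lie in $X$, and every fixed inner vertex of $K$ has its prescribed interval;
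\item for every edge $e=(a,b)$ of $K$, the triple $(J(a)\cap J(m_e),\,J(b)\cap J(m_e),\,J(m_e))$ is a feasible frame for $\mu_e$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Parallel Lemma]\label{lem:par}
Let $\mu$ be a $P$-node with anchored children $\lambda_1,\dots,\lambda_h$, sorted by the left ends of their cores, and with $q$ free children that are not $Q$-nodes.
Let $(D,U,X)$ be a frame, and let $W$ be the intersection of the non-empty intervals among $D,U,X$.
The frame is feasible if and only if there are disjoint intervals $X_1,\dots,X_h\subseteq X$, in this order from left to right, such that each $(D\cap X_i,U\cap X_i,X_i)$ is a feasible frame for $\lambda_i$ and the number $g$ of components of $W\setminus\bigcup_i\overline{X_i}$ satisfies:
\begin{enumerate}
\item $g\geq1$ if $q\geq1$ or $(s_\mu,t_\mu)$ is an edge;
\item $g\leq q$ if both poles are ordinary and $(s_\mu,t_\mu)$ is not an edge.
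\end{enumerate}
\end{lemma}

It remains to describe the models of $K'$.
Add the edge $(\bot,s_\mu)$ if $s_\mu$ is ordinary, and the edge $(t_\mu,\top)$ if $t_\mu$ is ordinary.
The resulting graph $\widehat K$ has the same models as $K'$.
It is a planar $st$-graph with poles $\bot$ and $\top$, and no edge of it is \emph{transitive}, that is, parallel to another directed path.
Its $st$-embeddings correspond to those of $K$.
A face is \emph{open} if its origin is $\bot$ or its destination is $\top$, and \emph{closed} otherwise.
A \emph{descent} (\emph{ascent}) of a sequence is a pair of consecutive terms that strictly decreases (increases).

\begin{lemma}[Staircase Lemma]\label{lem:stair}
An assignment $J$ of bounded non-empty intervals to the ordinary vertices of $\widehat K$ is a model if and only if the following holds for some $st$-embedding.
\begin{description}
\item[(F0)] The intervals of adjacent ordinary vertices meet.
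\end{description}
Moreover, for every face $f$, if $u_1,\dots,u_p$ and $v_1,\dots,v_q$ are the inner vertices of its left and right path in their order on these paths, then:
\begin{description}
\item[(F1)] $r(u_i)\leq l(v_j)$ for all $i,j$, with equality if $f$ is closed.
\item[(F2)] In each of the sequences $l(v_1),\dots,l(v_q)$ and $-r(u_1),\dots,-r(u_p)$, all descents precede all ascents. There is no descent unless the origin of $f$ is $\bot$, and no ascent unless its destination is $\top$.
\end{description}
\end{lemma}

For closed faces this is the Face Condition of~\cite{CGGKL}.

\subsection{Planar constraint systems}

A \emph{constraint system} on a graph $H$ has a variable $x_v$ with an explicitly listed finite domain for each vertex $v$, and a constraint on $(x_u,x_v)$ for each edge $uv$.
A \emph{threshold condition} on a real variable compares it with a constant by $<$, $\leq$, $>$, or $\geq$.

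\begin{lemma}[Outer Constraints Lemma]\label{lem:csp}
Let $H$ be a plane graph whose vertex set is partitioned into $A$ and $B$, with all vertices of $A$ on the outer face.
Consider a constraint system on $H$ in which the variables of $B$ take real values and:
\begin{enumerate}
\item for $u,v\in B$, the constraint on $uv$ is a conjunction of clauses $L\vee L'$, where $L$ and $L'$ are threshold conditions on $x_u$ and $x_v$;
\item for $a\in A$, $v\in B$, and each value of $x_a$, the constraint on $av$ is a conjunction of threshold conditions on $x_v$.
\end{enumerate}
The constraints within $A$ are arbitrary.
In polynomial time one can find a solution or decide that there is none.
\end{lemma}

The treewidth of $H$ may be large.
The idea is that in a minimal solution every value in $B$ either is a default value or is forced from the outer face along a canonical path.
Such paths give separators with only polynomially many possible labellings.
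This resembles the Voronoi separators of Marx and Pilipczuk~\cite{MP}.
The last step is a dynamic program of the kind used in~\cite{ACP,BT}.

\begin{proof}
\textbf{Default values.}
The constraints within $B$ form a 2-CNF formula $\Phi$ in the Boolean variables $[x_v\geq c]$, once we add the clauses that order these variables.
Reject if $\Phi$ is unsatisfiable.
Otherwise delete from the domains in $B$ all values that occur in no solution of $\Phi$, and fix a solution $z$ of $\Phi$.
Since $z$ solves the components of $H$ that avoid $A$, we assume that there are none.

Define a digraph $\Gamma$ whose nodes are statements.
For $a\in A$ and each value $c$, the \emph{root} $(a,c)$ says that $x_a=c$.
For $v\in B$ and each value $c\neq z_v$, the node $(v,c)$ says that $x_v\geq c$ if $c>z_v$, and that $x_v\leq c$ if $c<z_v$.
Every satisfiable threshold condition that is false in $z$ is equivalent to a node.
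There is an arc from a node $p$ at $u$ to a different node $p'$ at $v\in B$ in two cases: when $u=v$ and $p$ implies $p'$, and when $uv$ is an edge whose constraint together with $p$ implies $p'$.

\subcase{A minimal solution.}
Suppose that the system has a solution $\bar x$.
Let $\Sigma$ be the set of nodes reachable from the roots that are true in $\bar x$.
All nodes of $\Sigma$ are true in $\bar x$.
Put $x_a=\bar x_a$ for $a\in A$.
For $v\in B$, let $x_v$ be the value $c$ farthest from $z_v$ with $(v,c)\in\Sigma$, or $z_v$ if there is none.
A node is true in $x$ if and only if it is in $\Sigma$.
Also, $x_v$ lies between $z_v$ and $\bar x_v$, so a threshold condition that holds in both $z$ and $\bar x$ holds in $x$.

We claim that $x$ is a solution.
A threshold condition imposed by the value $x_a$ holds in $\bar x$.
It either holds in $z$ or is a node of $\Sigma$, so it holds in $x$.
Suppose that a clause $L\vee L'$ fails in $x$, where $L$ holds in $z$.
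Then $L$ fails in $\bar x$, so $L'$ holds in $\bar x$, so $L'$ fails in $z$.
Hence $\neg L$ and $L'$ are nodes, with an arc from the first to the second.
As $\neg L\in\Sigma$, we get $L'\in\Sigma$, a contradiction.

\subcase{Canonical paths.}
List the nodes of $\Gamma$ according to a topological order of its strong components, and give the $j$-th node weight $2^j$.
For $v\in B$ with $x_v\neq z_v$, let $\Pi(v)$ be a lightest path to $(v,x_v)$ from a root in $\Sigma$.
It is unique.
Indeed, its weight determines its set of nodes, and this set determines the path, because a lightest path has no forward chord.

Every node of $\Pi(v)$ has the form $(u,x_u)$.
Otherwise $\Pi(v)$ contains a node $(u,c)$, not the last one, with $c$ strictly between $z_u$ and $x_u$.
Some solution of $\Phi$ has value $c$ at $u$, and it satisfies every node reachable from $(u,c)$.
So $(u,x_u)$ is not reachable from $(u,c)$, while there is an arc from $(u,x_u)$ to $(u,c)$.
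Therefore all nodes of any path ending at $(u,x_u)$ are listed before $(u,c)$, and their total weight is less than the weight of $(u,c)$.
Moreover, $(u,x_u)$ is in $\Sigma$ and has an arc to the successor of $(u,c)$ on $\Pi(v)$.
Replacing the part of $\Pi(v)$ up to $(u,c)$ by a path from a root in $\Sigma$ to $(u,x_u)$ gives a lighter walk, a contradiction.

Thus $\Pi(v)$ is a path in $H$ labelled with the values of $x$.
By uniqueness, its initial segments are again of the form $\Pi(u)$, so these paths form a forest rooted at $A$.
Fix in advance a spanning forest $F_0$ of $H$ rooted at $A$, and give every $v\in B$ with $x_v=z_v$ its parent from $F_0$.
We obtain a spanning forest $F_1$ of $H$ rooted at $A$.
A path of $F_1$ from a vertex to its root first follows $F_0$ through vertices labelled by $z$.
It then either ends in $A$ or follows, backwards, the lightest path between two nodes of $\Gamma$.
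So we can list, without knowing $x$, a polynomial family $\mathcal P$ of labelled paths that contains all root paths of $F_1$ labelled by $x$.

\subcase{Dynamic programming.}
A planar graph with a rooted spanning tree has a tree decomposition in which every bag is the union of at most three root paths~\cite{RS,E}.
We apply this to $H$ with an extra root adjacent to all of $A$, which is planar, and then delete that root.
Let $\mathcal B$ be the family of partial assignments that are unions of at most three members of $\mathcal P$ and violate no constraint between assigned vertices.
It has polynomial size and includes the empty assignment.
We have shown that if the system is solvable, then there are a solution $x$ and a tree decomposition of $H$ such that the restriction of $x$ to each bag is in $\mathcal B$.

For $\beta\in\mathcal B$ and a component $C$ of $H-\operatorname{dom}\beta$, call $(\beta,C)$ \emph{good} if there is $\beta'\in\mathcal B$ such that:
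\begin{itemize}
\item $\operatorname{dom}\beta'$ meets $C$ and contains the neighbourhood $N(C)$;
\item $\beta'$ agrees with $\beta$ on $N(C)$;
\item $(\beta',C')$ is good for every component $C'\subseteq C$ of $H-\operatorname{dom}\beta'$.
\end{itemize}
The good pairs can be computed in polynomial time, in order of increasing $|C|$.
By induction, a good pair yields values on $C$ that, together with $\beta$, satisfy all constraints with an end in $C$.
Conversely, let $\beta$ be the restriction of $x$ to a bag.
The bags that meet $C$ form a subtree, and the one nearest to the bag of $\beta$ contains $N(C)$.
Taking for $\beta'$ the restriction of $x$ to that bag shows, by induction, that $(\beta,C)$ is good.
For the empty $\beta$, any bag that meets $C$ will do.
Hence the system is solvable if and only if $(\emptyset,C)$ is good for every component $C$ of $H$.\qed
\end{proof}

\subsection{Algorithm}

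Let $F$ be the set of ends of the prescribed intervals.
By the Stretching Lemma, the feasibility of a frame depends only on how its at most six ends compare with each other and with $F$.
This leaves $O(n^6)$ classes of frames.
We traverse the tree bottom-up, and for each node we test one frame $(D,U,X)$ from each class.

A test looks for at most $N=O(n)$ real numbers in $\overline X$.
The conditions on them are invariant under increasing bijections that fix $F$ and the ends of the frame.
Take these points and insert $N$ equally spaced points between every two consecutive ones.
It suffices to look for the numbers in the resulting set $Z$, of size $O(n^2)$.

\subcase{Case Q.}
The frame is feasible if and only if a pole is virtual or $D\cap U\neq\emptyset$.

\subcase{Case P.}
We choose the intervals $X_i$ of the Parallel Lemma from left to right by dynamic programming.
A state consists of $i$, the number $r(X_i)\in Z$, and the number of components counted so far.

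\subcase{Cases S and R.}
We try each of the at most two $st$-embeddings of $\widehat K$ and look for $J$ as in the Composition Lemma and the Staircase Lemma.
The unknowns are the ends of the intervals.
We say that $l(w)$ \emph{belongs to} the left face of $w$, and $r(w)$ to the right face of $w$.

We first make the conditions local.
No inner face contains both $\bot$ and $\top$, since an $S$-skeleton has no inner face, and the poles of an $R$-skeleton do not separate it.
For $s^*$ and $t^*$ we try all $O(n^2)$ choices of the places where the sequences in (F2) turn from non-increasing to non-decreasing.
Now (F2) is a list of comparisons between ends of adjacent vertices.
For an open inner face, (F1) reduces to one inequality between the two subdivision vertices next to its ordinary origin or destination.
For a closed face $f$, (F1) and (F2) say that all ends belonging to $f$ have a common value $\chi(f)$.

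Let $e=(a,b)$ be an edge of $K$.
If $a$ is ordinary, obtain $J_e(a)$ from $J(a)$ as follows.
Replace $l(a)$ by $-\infty$ unless $e$ is the leftmost edge leaving $a$, and replace $r(a)$ by $+\infty$ unless $e$ is the rightmost one.
Define $J_e(b)$ in the same way, using the edges entering $b$.
For a virtual vertex, $J_e$ is empty.
Consider the condition
\[
(C_e)\qquad (J_e(a)\cap J(m_e),\ J_e(b)\cap J(m_e),\ J(m_e))\ \text{ is a feasible frame for }\mu_e .
\]
Given (F1), the conditions $(C_e)$ are together equivalent to the non-emptiness of all intervals, (F0), and condition~2 of the Composition Lemma.
To see this, let $e_1,\dots,e_d$ be the edges leaving an ordinary vertex $a$, from left to right.
Either set of conditions makes all $J(m_{e_i})$ non-empty and gives $l(a)<r(m_{e_1})$ and $l(m_{e_d})<r(a)$.
By (F1), $r(m_{e_i})\leq l(m_{e_{i+1}})$.
So $l(a)<l(m_{e_i})$ for $i>1$, and $r(m_{e_i})<r(a)$ for $i<d$.
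Hence $J_{e_i}(a)\cap J(m_{e_i})=J(a)\cap J(m_{e_i})$ for all $i$.
The same holds for entering edges, and the equivalence follows.

At most six unknowns occur in $(C_e)$, and each belongs to one of the two faces of $e$.
We call them the \emph{unknowns of $e$}.
Every comparison in (F2) is between two unknowns of one edge.
An edge of $K$ is \emph{exposed} if at least one of its faces is open.

We now build a constraint system.
Let $B$ be the set of closed faces, with variables $\chi(f)\in Z$.
Let $A$ be the set of exposed edges.
A value of $e\in A$ is an assignment from $Z$ to the unknowns of $e$ that satisfies $(C_e)$ and the comparisons from (F2) among them.
Condition~1 of the Composition Lemma concerns single unknowns, and we enforce it by restricting the domains.
The graph $H$ has three kinds of edges, and parallel ones are merged.
\begin{enumerate}
\item For each edge $e$ of $K$ that is not exposed, we join its left face $f$ to its right face $g$.
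Here $(C_e)$ says that $(Y,Y,Y)$ is feasible for $\mu_e$, where $Y=(\chi(f),\chi(g))$.
If $\mu_e$ is free, this means $\chi(f)<\chi(g)$, which is the conjunction of the clauses $\chi(f)<c\,\vee\,\chi(g)>c$ over $c\in Z$.
If $\mu_e$ is anchored, we restrict the domains so that $Y$ contains the core.
Being left-fixed and being right-fixed are then threshold conditions, and one clause excludes each infeasible type.
\item We join an exposed edge $e$ to its closed face $f$, if it has one.
The unknowns of $e$ that belong to $f$ must equal $\chi(f)$.
\item We join two edges of $K$ that are consecutive on an open face $f$ and meet at an ordinary vertex $w$.
If $w$ is the origin or the destination of $f$, we impose (F1).
Otherwise the two edges must agree on the end of $J(w)$ that belongs to $f$.
\end{enumerate}
The solutions of this system are exactly the required assignments $J$ with ends in $Z$.

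Draw each $e\in A$ at $m_e$ and each $f\in B$ inside $f$.
Draw edges of the first two kinds along the dual, and edges of the third kind inside $f$, close to the corner at $w$.
This drawing is planar.
It avoids $\bot$ and $\top$, which lie in its outer face.
Every exposed edge can be joined to $\bot$ or $\top$ through its open face without crossing $H$, so all of $A$ lies on the outer face of $H$.
The Outer Constraints Lemma now completes the test in polynomial time.

\smallskip
To construct an extension, we start from a feasible frame of the root and go down the tree, repeating each test with the frame that the parent has chosen.
Each level adds $O(\log n)$ bits to the coordinates.
This proves Theorem~\ref{th:main}.

\section{Rectangular bar visibility representations of $st$-graphs}\label{sec:rect}

In this section we use the $SPQR$-tree of the planar $st$-graph $G$ itself, so all its vertices are ordinary.
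An interval $Y$ is \emph{feasible} for $\mu$ if the frame $(Y,Y,Y)$ is feasible.
We need an interval that is feasible for the root and equals the prescribed interval of each fixed pole.

\subsection{Algorithm}

By the Stretching Lemma, it suffices to compute the feasible types of every anchored node, which takes four tests per node.
We show that an interval $Y$ containing the core can be tested in $O(d)$ time, where $d$ is the number of children.
A successful test also gives the intervals of the skeleton vertices and of the children.

The cores are computed bottom-up in $O(n)$ time.
Their left ends are left ends of fixed bars.
So once the fixed bars are sorted, a single bucket sort orders the anchored children of all $P$-nodes in $O(n)$ time.

\subcase{Case P.}
This case is essentially as in~\cite{CGGKL}.
In the Parallel Lemma we have $W=Y$, and the cores of the children must be disjoint.
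They leave $h+1$ possibly empty \emph{slots} in $Y$.
A side of a child that faces an empty slot must be fixed.
A non-empty slot can always be left with one uncovered component.
It can be covered completely if and only if a loose side faces it.
So we check that there is a non-empty slot if condition~1 of the lemma requires one.
We then choose feasible types that minimize the number of non-empty slots faced by no loose side, and compare the minimum with $q$ if condition~2 applies.
The minimization is a left-to-right dynamic program with two states, according to whether the last child is right-loose.

\subcase{Cases S and R.}
Fix an $st$-embedding of the skeleton $K$.
All inner faces are closed.
The sequence in (F2) for $s^*$ starts and ends with $l(Y)$ and has no smaller term, so it is constant, and likewise for $t^*$.
By the Composition Lemma and the Staircase Lemma, we are looking for a valuation $\chi$ of the dual of $K$ such that:
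\begin{enumerate}
\item $\chi(s^*)=l(Y)$ and $\chi(t^*)=r(Y)$;
\item the left and right faces of each fixed inner vertex of $K$ get the ends of its prescribed interval;
\item for each anchored child $\lambda$ with left face $f$ and right face $g$, we have $\chi(f)\leq l_\lambda$ and $\chi(g)\geq r_\lambda$;
\item in this situation, $(\chi(f),\chi(g))$ has a type that is feasible for $\lambda$.
\end{enumerate}
Conditions 1--3 are weak bounds, and we reject the embedding if the Bounds Lemma shows that they cannot be met.
Let $lo(f)$ be the largest lower bound at a face $g\leq f$, and $hi(f)$ the smallest upper bound at a face $g\geq f$.
Both functions are non-decreasing along the dual and are computable in $O(d)$ time.
We have $lo(f)\leq hi(f)$, and $lo(f)<hi(g)$ whenever $f<g$.

We use a variant of the formula of~\cite{CGGKL}.
If $f$ is the left face of an anchored child $\lambda$ with $l_\lambda=hi(f)$, a Boolean variable $\alpha_f$ stands for $\chi(f)=hi(f)$.
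If $g$ is the right face of an anchored child $\lambda$ with $r_\lambda=lo(g)$, a variable $\beta_g$ stands for $\chi(g)=lo(g)$.
There are no other variables.
A child with $l_\lambda>hi(f)$ is necessarily left-loose, and symmetrically on the right, so the variables determine all types.
The formula $\Psi$ consists of those clauses below whose variables exist.
\begin{description}
\item[Type I.] For each anchored child and each infeasible type, a clause with at most two literals that excludes this type.
\item[Type II.] $(\alpha_f)$ and $(\beta_f)$ if $lo(f)=hi(f)$, and $(\neg\alpha_f\vee\neg\beta_f)$ otherwise.
\item[Type III.] For each dual edge $(f,g)$, the clause $(\neg\alpha_f)$ if $hi(f)=hi(g)$, and the clause $(\neg\beta_g)$ if $lo(f)=lo(g)$.
\item[Type IV.] $(\neg\alpha_f\vee\neg\beta_g)$ whenever $f<g$ and $hi(f)\geq lo(g)$.
\end{description}
Every valuation that meets conditions 1--4 satisfies $\Psi$.
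Conversely, take a satisfying assignment and impose $lo(f)\leq\chi(f)\leq hi(f)$ for all $f$.
Add the bound $\chi(f)\geq hi(f)$ if $\alpha_f$ is true and $\chi(f)<hi(f)$ if it is false, and treat $\beta_f$ symmetrically.
By Type~II, the bounds at each face are consistent.
Let $f<g$.
A lower bound at $f$ exceeds $lo(f)$ only if $\alpha_f$ is true, and an upper bound at $g$ is below $hi(g)$ only if $\beta_g$ is true.
We know that $lo(f)<hi(g)$.
Type~III gives $hi(f)<hi(g)$ if $\alpha_f$ is true, and $lo(f)<lo(g)$ if $\beta_g$ is true.
Type~IV gives $hi(f)<lo(g)$ if both are true.
The Bounds Lemma therefore yields a valuation in $O(d)$ time, and it meets condition~4 by Type~I.

\subsection{Solving the formula in linear time}

There are $O(d)$ clauses of Types I--III, but there may be quadratically many of Type~IV.
The two \emph{forward extreme paths} of a face $f$ go from $f$ to $t^*$ in the dual.
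One always takes the first outgoing edge in the embedding, and the other always takes the last.
The two \emph{backward extreme paths}, from $f$ to $s^*$, are defined in the same way with incoming edges.

\begin{lemma}[Extreme Path Lemma]\label{lem:extreme}
If $(\neg\alpha_f\vee\neg\beta_g)$ is a clause of Type~IV, then $g$ lies on a forward extreme path of $f$, and $f$ lies on a backward extreme path of $g$.
\end{lemma}
\begin{proof}
Since $\beta_g$ exists, some dual edge $(g',g)$ corresponds to an anchored child $\lambda$ with $r_\lambda=lo(g)$.
Then
\[
hi(g')\leq l_\lambda<r_\lambda=lo(g)\leq hi(f),
\]
so $f\leq g'$ does not hold.
A directed path from $f$ cannot leave the closed region between the two forward extreme paths of $f$.
Thus, if $g$ is on neither of them, it lies in the interior of this region.
A directed path from $s^*$ that ends with the edge $(g',g)$ must then meet one of the two extreme paths before it reaches $g$.
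This gives $f\leq g'$, a contradiction.
The second statement is symmetric.\qed
\end{proof}

A 2-CNF formula is solved by computing the strong components of its implication graph~\cite{APT}.
These are found by two depth-first searches, one in the graph and one in its reverse~\cite{S}.
The reverse is the same graph with all literals negated.
So it suffices to support one operation during a search: find an unvisited out-neighbour of the current literal, or report that there is none.
The arcs of Types I--III are stored explicitly.

The forward extreme paths form two trees rooted at $t^*$.
In each tree we keep a face $g$ marked while $\beta_g$ exists and $\neg\beta_g$ is unvisited.
To find an arc of Type~IV from $\alpha_f$, we take the nearest marked proper ancestor $g$ of $f$ in each tree.
If $lo(g)\leq hi(f)$, then $\neg\beta_g$ is an unvisited out-neighbour.
Otherwise no marked ancestor in that tree gives one, because $lo$ does not decrease towards the root.
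By the Extreme Path Lemma, no arc is missed.
Arcs from $\beta_g$ are handled by the two trees of backward extreme paths.

During a search the trees do not change and marks are only removed.
Finding nearest marked ancestors is then the static tree set union problem, which Gabow and Tarjan~\cite{GT} solve in constant amortized time per operation.
Each query either discovers a new literal or finishes the current one.
Hence $\Psi$ is solved in $O(d)$ time.

The bottom-up pass thus takes $O(n)$ time after sorting.
So does the top-down pass, which repeats one test per node to construct the model.
This proves Theorem~\ref{th:rect}.

\subsection{Lower bound}

Let $m=k-2$.
Take vertices $a,b,v_1,\dots,v_m$ with edges $(a,v_i)$ and $(v_i,b)$, and attach to $b$ a directed path through $n-k$ further vertices, none of them fixed.
Fix $a$ and $b$ to the interval $(0,m)$ at heights $0$ and $m+1$.
Fix $v_i$ to $(x_i,x_i+1)$ at height $i$.
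In any model, the intervals of the $v_i$ contain all generic points of $(0,m)$, because $(a,b)$ is not an edge.
So $(x_1,\dots,x_m)$ must be a permutation of $(0,\dots,m-1)$.
Every permutation gives a rectangular extension.
For both problems, the positive instances thus form a subset of $\mathbb R^m$ with $m!$ components.
By Ben-Or's theorem~\cite{B}, an algebraic computation tree that decides a subset of $\mathbb R^m$ with $M$ components has depth $\Omega(\log M-m)$.
This proves Theorem~\ref{th:lower}.

\section{Concluding Remarks and Open Problems}\label{sec:concl}

Extending a partial bar visibility representation is NP-complete for undirected graphs~\cite{CGGKL}, and we have shown that it is polynomial once the edges are directed.
For rectangular representations of $st$-graphs its complexity is $\Theta(n+k\log k)$.

The polynomial in Theorem~\ref{th:main} has a very large degree, which we have not tried to reduce.
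We do not know whether the general problem can be solved in near-linear time.
The questions of~\cite{CGGKL} about strong visibility, where lines of sight may have zero width, are not addressed here.

\begin{thebibliography}{99}

\bibitem{ADF} Angelini, P., Di Battista, G., Frati, F., Jel\'inek, V., Kratochv\'il, J., Patrignani, M., Rutter, I.: Testing planarity of partially embedded graphs. ACM Trans. Algorithms 11(4), 32 (2015)

\bibitem{ACP} Arnborg, S., Corneil, D.G., Proskurowski, A.: Complexity of finding embeddings in a $k$-tree. SIAM J. Algebraic Discrete Methods 8(2), 277--284 (1987)

\bibitem{APT} Aspvall, B., Plass, M.F., Tarjan, R.E.: A linear-time algorithm for testing the truth of certain quantified Boolean formulas. Inf. Process. Lett. 8(3), 121--123 (1979)

\bibitem{B} Ben-Or, M.: Lower bounds for algebraic computation trees. In: STOC 1983, pp. 80--86

\bibitem{BT} Bouchitt\'e, V., Todinca, I.: Treewidth and minimum fill-in: grouping the minimal separators. SIAM J. Comput. 31(1), 212--232 (2001)

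\bibitem{CGGKL} Chaplick, S., Gu\'spiel, G., Gutowski, G., Krawczyk, T., Liotta, G.: The partial visibility representation extension problem. Algorithmica 80(8), 2286--2323 (2018). Numbering follows the GD 2016 version, arXiv:1512.00174

\bibitem{CKKRW} Chaplick, S., Kindermann, P., Klawitter, J., Rutter, I., Wolff, A.: Extending partial representations of rectangular duals with given contact orientations. arXiv:2102.02013 (2021)

\bibitem{CGK} Chekan, V., Ganian, R., Korchemna, V.: A fixed-parameter algorithm for extending upward planar drawings. In: GD 2026. arXiv:2607.23549

\bibitem{DDF} Da Lozzo, G., Di Battista, G., Frati, F.: Extending upward planar graph drawings. Comput. Geom. 91, 101668 (2020)

\bibitem{DETT} Di Battista, G., Eades, P., Tamassia, R., Tollis, I.G.: Graph Drawing: Algorithms for the Visualization of Graphs. Prentice Hall (1999)

\bibitem{DT} Di Battista, G., Tamassia, R.: On-line planarity testing. SIAM J. Comput. 25(5), 956--997 (1996)

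\bibitem{E} Eppstein, D.: Subgraph isomorphism in planar graphs and related problems. J. Graph Algorithms Appl. 3(3), 1--27 (1999)

\bibitem{GT} Gabow, H.N., Tarjan, R.E.: A linear-time algorithm for a special case of disjoint set union. J. Comput. Syst. Sci. 30(2), 209--221 (1985)

\bibitem{MP} Marx, D., Pilipczuk, M.: Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In: ESA 2015, pp. 865--877

\bibitem{P} Patrignani, M.: On extending a partial straight-line drawing. Int. J. Found. Comput. Sci. 17(5), 1061--1069 (2006)

\bibitem{RS} Robertson, N., Seymour, P.D.: Graph minors. III. Planar tree-width. J. Comb. Theory Ser. B 36(1), 49--64 (1984)

\bibitem{S} Sharir, M.: A strong-connectivity algorithm and its applications in data flow analysis. Comput. Math. Appl. 7(1), 67--72 (1981)

\bibitem{TT} Tamassia, R., Tollis, I.G.: A unified approach to visibility representations of planar graphs. Discrete Comput. Geom. 1, 321--341 (1986)

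\bibitem{W} Wismath, S.K.: Characterizing bar line-of-sight graphs. In: SoCG 1985, pp. 147--152

\end{thebibliography}

\appendix

\section{Preliminaries}

\begin{proof}[of Lemma~\ref{lem:model}]
Two bars see each other if and only if they are consecutive on some generic vertical line.
So the heights of a representation form a valuation, and its projections form a model.
Conversely, take a valuation and a model.
Two vertices whose intervals meet lie on a common path $P_x$ and have different heights, so the bars are disjoint.
A generic vertical line meets the bars in the order of $P_x$.
Hence the pairs that see each other are exactly the edges.\qed
\end{proof}

\begin{proof}[of the Bounds Lemma]
The conditions are clearly necessary, so assume that they hold.
Give every vertex an additional lower bound smaller than all given numbers.
Let $L(f)$ be the largest lower bound at a vertex $g\leq f$.
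Every upper bound at $f$ is at least $L(f)$.
If one equals $L(f)$, then $L(g)<L(f)$ for all $g<f$, and all bounds at $f$ with this value are weak.
In that case put $\chi(f)=L(f)$.
Otherwise put $\chi(f)=L(f)+\varepsilon\, i(f)$, where $i$ is a topological numbering by $1,\dots,N$.
Choose $\varepsilon>0$ so that $N\varepsilon$ is smaller than every positive difference $L(g)-L(f)$ along an edge $(f,g)$, and than every positive difference $c-L(f)$ for an upper bound $c$ at $f$.
Then $\chi$ is a valuation that respects the bounds.
For any input, $\chi$ can be computed and checked in linear time.\qed
\end{proof}

\section{Structural properties}

\begin{proof}[of the Composition Lemma]
Let $J$ be as in the lemma, and let $I_e$ be a model of $G_e$ that realizes the frame of $\mu_e$.
Let $I$ agree with $J$ on $V(K)$, and with $I_e$ on the inner vertices of $G_e$.
For generic $x$, take the path of $J$ at $x$ and replace each $m_e$ on it by the inner vertices of $G_e$ on the path of $I_e$ at $x$.
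If $e=(a,b)$ and $x\in J(m_e)$, then $a$ is on both of these paths or on neither.
If it is on both, it immediately precedes $m_e$ on the first and starts the second.
The symmetric statement holds for $b$.
So the result is empty or a path, its vertex set is $\{w:x\in I(w)\}$, and it contains all edges of the paths of the $I_e$ at $x$.
Thus $I$ is a model of $G_\mu$ that realizes $(D,U,X)$.

Conversely, let a model $I$ of $G_\mu$ realize $(D,U,X)$.
We regard an edge $(\bot,w)$ or $(w,\top)$ as lying on $P_x$ whenever $w$ does.
For an edge $e=(a,b)$ of $K$, let $Z_e$ be the set of generic $x$ for which $P_x$ contains an inner vertex of $G_e$, or an edge $(a,b)$ of $G_e$.
This set is non-empty and meets the interval of each ordinary pole of $G_e$.
Let $J(m_e)$ be the smallest interval containing $Z_e$, and let $J=I$ on $V(K)$.

\smallskip
\noindent\emph{Claim.}
If $x\in J(m_e)\setminus Z_e$ is generic, then either $a=\bot$ and $P_x$ starts at $b$, or $b=\top$ and $P_x$ ends at $a$.

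\smallskip
Let $N$ be the maximal interval around $x$ that avoids $Z_e$.
Both ends of $N$ are limits of points of $Z_e$.
We first show that $N\subseteq I(a)$ if $a$ is ordinary.
Take a point of $Z_e$ to the left of $N$.
It lies in $I(a)$ or in the interval of an inner vertex $z$ of $G_e$.
In the second case, follow a path from $a$ to $z$ in $G_e$.
Consecutive intervals on it meet, and all but $I(a)$ avoid $N$.
So in both cases $I(a)$ has a point to the left of $N$, and likewise it has one to the right.
In the same way, $N\subseteq I(b)$ if $b$ is ordinary.

Let $W$ be the set of vertices $w$ with $a<w<b$ whose intervals meet $N$.
Such a vertex is not in $G_e$.
It is incomparable with the inner vertices of $G_e$, because directed paths reach them only through $a$ and leave them only through $b$.
Nor does it lie on a path that uses an edge $(a,b)$.
Hence $I(w)$ avoids $Z_e$, and so $I(w)\subseteq N$.
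Each ordinary neighbour of $w$ is therefore next to $w$ on some $P_{x'}$ with $x'\in N$.
This path contains the ordinary vertices among $a$ and $b$, so the neighbour is in $W\cup\{a,b\}$.
If $w$ is adjacent to $\bot$, then it is a source of $G$, so $a=\bot$, and similarly for $\top$.
Thus $W$ is a union of components of $G_\mu-\{a,b\}$, and it contains no pole of $\mu$.

On the other hand, $K$ is simple, and every component of $K-\{a,b\}$ contains a pole of $\mu$.
This is clear for a path, and for an $R$-node it follows from 3-connectivity.
So every component of $G_\mu-\{a,b\}$ with no pole of $\mu$ lies in $G_e$.
It follows that $W=\emptyset$.
If $a$ and $b$ were both ordinary, they would be consecutive on $P_x$, and $x$ would be in $Z_e$.
They are not both virtual, since the poles of $K$ are not adjacent in $K$.
This proves the claim.

\smallskip
For generic $x$, the vertices of $K$ cut $P_x$ into pieces, each within one $G_e$.
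Replace the interior of each piece by $m_e$.
If $x\in J(m_e)$ for an edge $e=(\bot,b)$ and $P_x$ starts at $b$, put $m_e$ in front, and proceed symmetrically at the other end.
By the claim, the result is empty or a path of $K'$, with vertex set $\{w:x\in J(w)\}$.
Every edge of $K'$ between ordinary vertices occurs on such a path, because $Z_e$ meets the intervals of the ordinary poles of $G_e$.
So $J$ is a model of $K'$, and it satisfies condition~1.

Finally, restrict $I$ to $G_e$ and intersect the intervals of the poles with $J(m_e)$.
For $x\in Z_e$, the vertices of $G_e$ on $P_x$ form a path of $G_e$.
For any other generic $x\in J(m_e)$ there is exactly one such vertex, by the claim.
The edges of $G_e$ occur on $P_x$ only for $x\in Z_e$.
So we obtain a model of $G_e$, which gives condition~2.\qed
\end{proof}

\begin{proof}[of the Parallel Lemma]
If $(s_\mu,t_\mu)$ is an edge, then both poles are ordinary, since an edge $(\bot,w)$ is the only edge entering $w$, and symmetrically for $\top$.

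Suppose that the $X_i$ are given.
Assign to the $q$ free children disjoint intervals within the $g$ components.
If $(s_\mu,t_\mu)$ is an edge, leave some interval uncovered.
If condition~2 applies, cover all generic points of the components.
The two conditions make this possible.
A free child with interval $Y\subseteq W$ gets the frame $(D\cap Y,U\cap Y,Y)$, which is feasible by the Stretching Lemma.
Combine the models of the children, and give the poles the intervals $D$ and $U$.
Within the interval of a child, $P_x$ is the path of that child.
For all other generic $x$, it contains only poles.
It contains both poles for some such $x$ if and only if they are adjacent.
So we have a model.

Conversely, let $I$ realize the frame.
For a child $\lambda$ that is not a $Q$-node, let $X_\lambda$ be the union of the intervals of its inner vertices.
This is an interval, by connectivity.
Inner vertices of different children are incomparable, so these intervals are disjoint.
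For generic $x\in X_\lambda$, the path $P_x$ lies in $G_\lambda$.
Hence $(D\cap X_\lambda,U\cap X_\lambda,X_\lambda)$ is feasible for $\lambda$.
Put $X_i=X_{\lambda_i}$.
These intervals contain the cores, so they are in the stated order.

Every $X_\lambda$ meets $W$.
This is clear if at most one pole is ordinary.
Otherwise consider another child $\lambda'$.
Both $D$ and $U$ meet $X_\lambda$, and both meet $X_{\lambda'}$ or, if $\lambda'$ is a $Q$-node, contain a point where its edge lies on $P_x$.
So they extend beyond the same end of $X_\lambda$, and they have a common point in $X_\lambda$.
It follows that $g\geq1$ if $q\geq1$.
If $(s_\mu,t_\mu)$ is an edge, a generic point where it lies on $P_x$ also shows that $g\geq1$.
Finally, if condition~2 applies, every generic $x\in W$ lies in some $X_\lambda$.
So each of the $g$ components meets the interval of a free child.
Each such interval meets only one component, and therefore $g\leq q$.\qed
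\end{proof}

\begin{proof}[of the Staircase Lemma]
Let $J$ be a model, so that (F0) holds.
Draw the intervals as bars at distinct heights, in a topological order.
Add wider bars for $\bot$ and $\top$ below and above them.
Draw each edge as a vertical segment between its two bars, at a generic coordinate.
The segment meets no other bar, since no edge is transitive.
Contracting the bars gives an $st$-embedding.
Two more segments from $\bot$ to $\top$, on the far left and the far right, turn $s^*$ and $t^*$ into discs.

The out-neighbours of a vertex are pairwise incomparable.
So their intervals are disjoint and are ordered in the same way as the edges.
If a generic $x\in J(w)$ lies in the interval of no out-neighbour of $w$, then $P_x$ ends at $w$.
Choosing $x$ different from the coordinates of the edges, we obtain a vertical \emph{ray} from the bar of $w$ to the bar of $\top$ within one face.
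That face has destination $\top$.

Let $f$ be a face, and suppose that $l(v_i)<l(v_{i+1})$.
The edge $(v_i,v_{i+1})$ is the leftmost edge leaving $v_i$.
So a coordinate slightly larger than $l(v_i)$ gives a ray in $f$ from $v_i$ to $\top$.
Symmetrically, $l(v_j)>l(v_{j+1})$ gives a ray in $f$ from $v_{j+1}$ down to $\bot$.
If $i<j$, the ends of these two rays alternate on the boundary of $f$.
This is impossible, as the rays can be chosen disjoint.
The left path is treated in the same way, and (F2) follows.

For an inner face $f$, the sets $\bigcup_iJ(u_i)$ and $\bigcup_jJ(v_j)$ are intervals.
They are disjoint, since each $u_i$ is incomparable with each $v_j$.
The order of the edges at the origin of $f$ shows that the first is to the left of the second.
If $f$ is closed, both sequences in (F2) are constant.
In that case $r(u_1)<l(v_1)$ would give a ray in $f$ from its origin to $\top$, which is impossible.
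This proves (F1).

Conversely, assume (F0)--(F2).
In each face $f$, add the edge $(\bot,v_{j+1})$ for every descent $l(v_j)>l(v_{j+1})$, and the edge $(v_j,\top)$ for every ascent $l(v_j)<l(v_{j+1})$.
Do the same on the left path, using the sequence $-r(u_i)$.
If $f$ is an inner face and $\max_i r(u_i)<\min_j l(v_j)$, also join its origin to its destination.
By (F1) and (F2), the new edges can be drawn without crossings, and each has a virtual end.
We obtain a plane $st$-graph $M$, possibly with parallel edges.

The new edges cut the sequences into their maximal constant runs.
So each face of $M$ has a value $\chi$, such that $l(w)$ and $r(w)$ are the values of the left and right faces of $w$ for every ordinary vertex $w$.
By construction, $\chi$ increases from left to right across each new edge.
For an old edge, its left face in $M$ is the left face of one of its ordinary ends $w$, and its right face is the right face of one of its ordinary ends $w'$.
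We have $l(w)<r(w')$, by (F0) if $w\neq w'$.
So $\chi$ increases across every edge.

For generic $x$ between $\chi(s^*)$ and $\chi(t^*)$, call an edge \emph{active} if $x$ lies between the values of its two faces.
Exactly one edge leaving $\bot$ is active.
An ordinary vertex $w$ has exactly one active entering edge and one active leaving edge if $x\in J(w)$, and no active edge otherwise.
Since $M$ is acyclic, the active edges form one path from $\bot$ to $\top$, whose inner vertices are those of $P_x$.
The edges between these vertices are old, and every old edge is active for some generic $x$.
For all other generic $x$, the set $P_x$ is empty.
Hence $J$ is a model.\qed
\end{proof}

\end{document}
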